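\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\EE}{\mathbb E}\newcommand{\RR}{\mathbb R}\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}\newcommand{\NN}{\mathbb N}\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\op}{\mathrm{op}}
\newcommand{\fin}{\hfill$\diamond$\medskip}
\newcommand{\sect}[1]{\bigskip\noindent{#1}\medskip}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}}

\title{\large DIRICHLET FORMS AND DENSITIES\\ IN FINITE AND INFINITE DIMENSION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} For any local Dirichlet form with square field operator $\Gamma$, the map sending a random vector $X$ to its law is continuous from the Dirichlet norm to total variation exactly at those $X$ for which $\Gamma[X]$ is almost surely nondegenerate. In particular we prove the strong energy image density conjecture of Malicet and Poly. Our estimates do not depend on the dimension. They extend this result, and the Bouleau--Hirsch criterion itself, to infinite sequences, with the Gaussian measure in place of the Lebesgue measure. On the Wiener space we obtain the Lebesgue decomposition of the law of $x+u(x)$, with an explicit density, for every shift $u$ having one square integrable derivative.

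\sect{1. INTRODUCTION}

Bouleau [6] proposed to compute by simulation the densities whose existence is given by Dirichlet forms. Existence requires one derivative only. The computation, which starts by replacing the random variable by an approximation, is justified in [6] under much more regularity and in a fixed finite dimension. We prove that the hypothesis which gives existence is exactly the one under which every approximation in the Dirichlet norm is legitimate, and that both facts survive in infinite dimension.

Let $(\Omega,{\cal A},\PP,\DD,\Gamma)$ be an error structure (cf [5], [7]). Thus $\DD$ is dense in $L^2(\PP)$ and contains the constants, $\Gamma:\DD\times\DD\to L^1$ is symmetric, bilinear and positive, the form ${\cal E}=\frac12\EE\Gamma$ is closed, and Lipschitz ${\cal C}^1$ functions of several variables operate on $\DD$ with the chain rule. The generator is $(A,{\cal D}A)$. Nothing else is assumed.

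Let $I$ be $\{1,\dots,d\}$ or $\NN=\{1,2,\dots\}$, let $H=\ell^2(I)$, and let $\gamma$ be the standard Gaussian product measure on $\RR^I$. We write $|\cdot|$ for Euclidean and Hilbert--Schmidt norms, $\Pi_m$ for the projection on the first $m$ coordinates, and $Q_m=\Id-\Pi_m$. The total variation norm is $\|\cdot\|_{TV}$, and $d_{TV}$ is half the norm of the difference of two laws. For families $X=(X_i)_{i\in I}$, $Y=(Y_i)_{i\in I}$ in $\DD$, we denote by $\Gamma[X,Y]$ the matrix $(\Gamma[X_i,Y_j])$ and put $\Gamma[X]=\Gamma[X,X]$. The space $\DD(H)$ consists of the families $U$ with
$$\|U\|^2=\EE|U|^2+\EE\tr\Gamma[U]<\infty .$$

We call a family $X$ in $\DD$ {\it admissible} if there is a family $Y$ in ${\cal D}A$ such that
\begin{equation}\label{adm}
\EE\Big(\|\Gamma[X]\|_{\op}+\|\Gamma[Y]\|_{\op}+|\Gamma[X,Y]-\Id|+|2A[Y]+X|\Big)<\infty .
\end{equation}
{\it When $I$ is finite every $X\in\DD^d$ is admissible}, with $Y=0$. When the $X_i$ are in ${\cal D}A$, as in [6], we may take $Y=X$, and it is enough that $|\Gamma[X]-\Id|$ and $|2A[X]+X|$ be integrable. For admissible $X$ we put
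$$\Omega_X=\{\Gamma[X]\mbox{ is injective on }H\},$$
which is $\{\det\Gamma[X]>0\}$ in finite dimension.

The main result is Theorem 1 of section 4. It says that on $\Omega_X$ the law of $X$ has a density with respect to $\gamma$, that this part of the law is stable in total variation, and that
$$\limsup_{\|U\|\to0}d_{TV}(X+U,X)=1-\PP(\Omega_X).$$

\st{Example 1.} Wiener space.

Take $\Omega=\RR^\NN$ and $\PP=\gamma$ with the Ornstein--Uhlenbeck structure. The coordinates satisfy $\Gamma[x]=\Id$ and $2A[x]=-x$. Hence $x+u$ is admissible for every $u\in\DD(H)$, with $Y=x$. Its law is completely described in Theorem 2.

If $X_i=\sigma_ix_i+m_i$ with constants $\sigma_i>0$ and $m_i$, and $Y_i=\sigma_ix_i$, condition (\ref{adm}) reads $\sum(\sigma_i^2-1)^2+\sum m_i^2<\infty$. By Kakutani's theorem this is also necessary for absolute continuity. So the two Hilbertian norms in (\ref{adm}) are the right ones.

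\st{Example 2.} Poisson space.

Let $N$ be a Poisson measure whose $\sigma$-finite intensity $\mu$ carries a local Dirichlet form with operators $\Gamma_0$ and $A_0$. In the white structure, $\widetilde N=N-\mu$ satisfies $\Gamma[\widetilde N(h)]=N(\Gamma_0[h])$ and $A[\widetilde N(h)]=\widetilde N(A_0[h])$. Let $(h_i)$ be orthonormal in $L^2(\mu)$ with $2A_0[h_i]=-h_i$, and let $X_i=\widetilde N(h_i)$. Then $2A[X]+X=0$ and
$$\EE|\Gamma[X]-\Id|^2=\sum_{i,j}\mu(\Gamma_0[h_i,h_j]^2).$$
If this sum is finite, $X$ is admissible, and so is $X+U$ for every $U\in\DD(H)$.

\st{Example 3.} Arbitrary structure.

Let $X\in\DD^d$ with $\det\Gamma[X]>0$ a.s. The variables $e^{A/n}X$ belong to $({\cal D}A)^d$ and tend to $X$ in $\DD^d$. By Theorem 1 their laws converge in total variation, as do those of any scheme converging in $\DD^d$.

\sect{2. AN ESTIMATE ON THE GAUSSIAN SPACE}

In this section $\gamma$ is the Gaussian measure on $\RR^k$, $k<\infty$, and the spaces $L^p$ refer to $\gamma$. Put $\partial_j^*=x_j-\partial_j$ and $L=\sum\partial_j^*\partial_j$. Let $L^{-1}$ be the inverse of $L$ on centered functions, extended by zero on constants.

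For a Hermite polynomial $h$ of degree $n$ we have $Lh=nh$, $\|\nabla h\|_2^2=n\|h\|_2^2$ and $\|\nabla^2h\|_2^2=n(n-1)\|h\|_2^2$. Hence $\nabla^\kappa L^{-1}$ is a contraction in $L^2$ for $\kappa=1,2$. Let $R_\kappa$ be its adjoint. It acts on vector valued functions if $\kappa=1$, and on matrix valued functions if $\kappa=2$.

\st{Lemma 1.} {\it For $F\in L^2$ and $\lambda>0$, we have $\gamma(|R_\kappa F|>\lambda)\le2\|F\|_1/\lambda$.}

\st{Proof.} The relation $\nabla^\kappa L=(L+\kappa)\nabla^\kappa$ gives
\begin{equation}\label{loc}
R_1(L+1)V=\sum_j\partial_j^*V_j,\qquad R_2(L+2)V=\sum_{i,j}\partial_i^*\partial_j^*V_{ij}.
\end{equation}
This holds for polynomial $V$, then for all $V$ in the domain of $L$, which embeds continuously in $W^{2,2}_{loc}$. The first and second derivatives of such a $V$ vanish a.e. on $\{V=0\}$. So do the right-hand sides of (\ref{loc}).

For $\varepsilon>0$ let $V_\varepsilon$ minimize on $W^{1,2}(\gamma)$ the convex coercive functional
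$$\int\Big(\tfrac12|\nabla V|^2+\tfrac\kappa2|V|^2+\lambda\sqrt{\varepsilon^2+|V|^2}-F\cdot V\Big)d\gamma .$$
Its Euler equation is
$$(L+\kappa)V_\varepsilon+M_\varepsilon=F,\qquad M_\varepsilon=\lambda V_\varepsilon/\sqrt{\varepsilon^2+|V_\varepsilon|^2}.$$
Multiply by $V_\varepsilon/\sqrt{\eta^2+|V_\varepsilon|^2}$ and integrate. This multiplier is the gradient of a convex function evaluated at $V_\varepsilon$, so the term in $L$ is nonnegative. The term in $\kappa$ is nonnegative too. Letting $\eta\to0$ we obtain $\|M_\varepsilon\|_1\le\|F\|_1$.

Along a sequence $\varepsilon\to0$, $M_\varepsilon$ converges weakly in $L^2$ to some $M$, with $|M|\le\lambda$ and $\|M\|_1\le\|F\|_1$. Since $(L+\kappa)^{-1}$ is compact, $V_\varepsilon$ tends to $V=(L+\kappa)^{-1}(F-M)$ in $L^2$, and a.e. along a subsequence. Therefore $|M|=\lambda$ a.e. on $\{V\ne0\}$, whence $\gamma(V\neq0)\le\|F\|_1/\lambda$. On $\{V=0\}$ we have $R_\kappa F=R_\kappa M$ a.e. by (\ref{loc}). Finally
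$$\gamma(|R_\kappa M|>\lambda)\le\|M\|_2^2/\lambda^2\le\|F\|_1/\lambda .$$
\fin

We shall use the concave nondecreasing function
$$\omega(a)=\int_0^1\min(1,a/\lambda)\,d\lambda,$$
which equals $a(1+\log\frac1a)$ for $a\le1$.

\st{Lemma 2.} {\it Let $\nu$ be a positive measure on $\RR^k$ of mass $\bar\nu\le1$. Let $D$ be a matrix valued measure and $b$ a vector valued measure, with $\|D\|_{TV}+\|b\|_{TV}\le a$. Suppose that for all $\varphi\in{\cal C}_c^\infty$ and all $j$}
\begin{equation}\label{ste}
\int\partial_j^*\varphi\,d\nu=\sum_i\int\partial_i\varphi\,dD_{ij}+\int\varphi\,db_j .
\end{equation}
{\it Then $\|\nu-\bar\nu\gamma\|_{TV}\le2\omega(4a)$.}

\st{Proof.} We regularize twice. This is allowed because $\|\cdot\|_{TV}$ is lower semicontinuous under weak convergence.

First let $0\le\chi\le1$ be a smooth cutoff. Applying (\ref{ste}) to $\chi\varphi$, we see that $\chi\nu$ satisfies (\ref{ste}) with $\chi D$ and $\chi b+D^t\nabla\chi+\nu\nabla\chi$. The number $a$ increases by at most $(1+a)\sup|\nabla\chi|$. We may thus assume that the supports are compact, and (\ref{ste}) then holds for polynomials.

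Next let $P_t=e^{-tL}$. We have $P_t\partial_j^*=e^{-t}\partial_j^*P_t$ and $\partial_iP_t=e^{-t}P_t\partial_i$. So $\nu P_t$ satisfies (\ref{ste}) for polynomials, with $e^{-2t}DP_t$ and $e^{-t}bP_t$, and $a$ does not increase. By Mehler's formula these three measures have densities in $L^2(\gamma)$. We may thus assume that $\nu,D,b$ have such densities, which we denote by $g,D,b$.

Take $\varphi=\partial_jL^{-1}h$, with $h$ a polynomial, and sum over $j$. This gives $g-\bar\nu=R_2D+R_1b$. By Lemma 1, $\gamma(|g-\bar\nu|>\lambda)\le4a/\lambda$. Since $g\ge0$ and $\int g\,d\gamma=\bar\nu\le1$,
$$\|g-\bar\nu\|_1=2\int(\bar\nu-g)^+d\gamma=2\int_0^1\gamma(\bar\nu-g>\lambda)\,d\lambda\le2\omega(4a).$$
\fin

\sect{3. BOUNDING THE BIAS}

The classical integration by parts inverts $\Gamma[X]$ exactly, and must then differentiate it. We invert it only approximately and leave the remainder to Lemma 2.

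Call a {\it field} a map $W[F]=\sum_{k=1}^qg_k\Gamma[F,V_k]$ on $\DD$, where $V_k\in\DD$ and $\sum g_kg_l\Gamma[V_k,V_l]\in L^1$, for which there is $\delta W\in L^1$ with
\begin{equation}\label{ibp}
\EE\,W[F]=\EE[F\,\delta W]\qquad\forall F\in\DD\cap L^\infty .
\end{equation}
If $g_k\in\DD\cap L^\infty$ and $V_k\in{\cal D}A$, the product rule shows that $W$ is a field, with
\begin{equation}\label{div}
\delta W=-\sum_k\big(2g_kA[V_k]+\Gamma[g_k,V_k]\big).
\end{equation}
For a family $(W_j)$ of fields, $W[X]$ is the matrix whose entry $(i,j)$ is $W_j[X_i]$. From now on $\zeta$ is a standard Gaussian vector independent of ${\cal A}$.

\st{Proposition 1.} {\it Let $X\in\DD^k$, let $W_1,\dots,W_k$ be fields, and let $0\le G\le1$ be a random variable. Put}
\begin{equation}\label{def}
D=W[X]-G\,\Id,\qquad b=\delta W-GX .
\end{equation}
{\it Let $S$ and $C$ be diagonal matrices with entries $s_i\in\,]0,1]$ and $c_i=\sqrt{1-s_i^2}$, and let $\widehat X=C^2X+\sqrt{\Id-C^4}\,\zeta$. Then}
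$$\|X_*(G\PP)-\widehat X_*(G\PP)\|_{TV}\le2\omega\big(8\,\EE|S^{-1}DS|+4\,\EE|Sb|\big).$$

\st{Proof.} Put $Z=CX+S\zeta$ and $\xi=SX-C\zeta$, so that $X=CZ+S\xi$. We show that $\xi$ is almost Gaussian conditionally on $Z$.

Let $p(x,\cdot)$ be the density of $Cx+S\zeta$, and let $q(z)=\EE p(X,z)$ be that of $Z$. Conditioning on $Z=z$ amounts to using the probability $\PP_z=p(X,z)\PP/q(z)$ on ${\cal A}$, with $\zeta=S^{-1}(z-CX)$ and $\xi=S^{-1}(X-Cz)$. Note that $\partial_{x_i}p(X,z)=p(X,z)c_i\zeta_i/s_i$.

Apply (\ref{ibp}) to the field $s_jW_j$ and to $F=\varphi(S^{-1}(X-Cz))\,p(X,z)$, with $\varphi\in{\cal C}_c^\infty$. Writing $\widetilde D=S^{-1}DS$, we get
$$\EE_z\sum_i(G\delta_{ij}+\widetilde D_{ij})\big(\partial_i\varphi(\xi)+c_i\zeta_i\varphi(\xi)\big)=\EE_z\big[\varphi(\xi)\,s_j(GX_j+b_j)\big].$$
Since $s_jX_j-c_j\zeta_j=\xi_j$, this is
$$\EE_z[G\,\partial_j^*\varphi(\xi)]=\EE_z\Big[\sum_i\widetilde D_{ij}\partial_i\varphi(\xi)+(\widetilde D^tC\zeta-Sb)_j\,\varphi(\xi)\Big].$$
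So Lemma 2 applies to $\xi_*(G\PP_z)$, with $a_z=\EE_z(|\widetilde D|+|\widetilde D^tC\zeta|+|Sb|)$.

Under $\PP$, the vector $\zeta$ is independent of $\widetilde D$, so $\EE|\widetilde D^tC\zeta|\le\EE|\widetilde D|$. Hence $\int a_zq(z)dz\le2\EE|\widetilde D|+\EE|Sb|$. By Jensen's inequality, the distance between $(Z,\xi)_*(G\PP)$ and $Z_*(G\PP)\otimes\gamma$ is at most the stated bound. The images of these two measures by $(z,\xi)\mapsto Cz+S\xi$ are $X_*(G\PP)$ and $\widehat X_*(G\PP)$, because $c_i^2s_i^2+s_i^2=1-c_i^4$.\fin

The next lemma supplies the fields. We shall use several times the following consequence of the Cauchy--Schwarz inequality:
\begin{equation}\label{bes}
\sum_j\Gamma[F,Y_j]^2\le\|\Gamma[Y]\|_{\op}\,\Gamma[F].
\end{equation}

\st{Lemma 3.} {\it Let $X$ be admissible, let $0\le G_0\le1$ vanish outside $\Omega_X$, and let $\varepsilon>0$. There exist $0\le G\le1$ with $\EE|G-G_0|\le\varepsilon$, fields $(W_j)_{j\in I}$ and a constant $K$ such that, with the notation (\ref{def}),}
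$$\EE|D|\le3\varepsilon,\qquad\EE|b|<\infty,\qquad\EE|W[U]|\le K\|U\|\quad\forall U\in\DD(H).$$

\st{Proof.} Let $Y$ be as in (\ref{adm}). Choose $l\ge1$ with $\EE|(\Gamma[X,Y]-\Id)Q_l|\le\varepsilon$, taking $l=d$ if $I$ is finite. Then choose $G\in\DD$ with $0\le G\le1$ and $\EE|G-G_0|\le\varepsilon/l$.

For $j>l$ take $W_j=G\,\Gamma[\cdot,Y_j]$. Then $\EE|DQ_l|\le\varepsilon$. By (\ref{div}),
$$b_j=-G(2A[Y_j]+X_j)-\Gamma[G,Y_j],$$
so $\EE|Q_lb|<\infty$ by (\ref{adm}) and (\ref{bes}).

For $j\le l$, let $e_j$ be the $j$-th basis vector and $v=G_0(\lambda+\Gamma[X])^{-1}e_j$, so that $|v|\le1/\lambda$. We approximate $G_0e_j$ in $L^1(\PP;H)$ in four successive steps.

$\bullet$ As $\lambda\downarrow0$, $\Gamma[X]v$ tends boundedly to $G_0e_j$. This follows from the spectral theorem, since $\Gamma[X]$ is injective where $G_0\ne0$.

$\bullet$ For fixed $\lambda$, the sum $\sum_{k\le q}v_k\Gamma[X,X_k]=\Gamma[X]\Pi_qv$ tends to $\Gamma[X]v$ as $q$ increases. It is dominated by $\|\Gamma[X]\|_{\op}/\lambda$.

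$\bullet$ For fixed $q$, each $v_k$ is a limit in probability of uniformly bounded elements $g_k$ of $\DD$. Dominated convergence applies again.

$\bullet$ Each $X_k$ is a limit in $\DD$ of elements $V_k$ of ${\cal D}A$, and then $\EE|\Gamma[X,X_k-V_k]|\to0$ by (\ref{bes}).

We obtain a field $W_j=\sum_{k\le q}g_k\Gamma[\cdot,V_k]$ with $\EE|W_j[X]-G_0e_j|\le\varepsilon/l$. Hence $\EE|D\Pi_l|\le2\varepsilon$, and the finitely many $b_j$ with $j\le l$ are integrable.

Finally, the Cauchy--Schwarz inequality for $j\le l$ and (\ref{bes}) for $j>l$ give a variable $K_0\in L^2$ such that $\sum_jW_j[F]^2\le K_0^2\,\Gamma[F]$ for all $F\in\DD$. We take $K=\|K_0\|_{L^2}$.\fin

\sect{4. EXISTENCE AND CONVERGENCE OF DENSITIES}

\st{Theorem 1.} {\it Let $X$ be admissible, $I$ being finite or infinite.}

{\it a) The measure $X_*(1_{\Omega_X}\PP)$ is absolutely continuous with respect to $\gamma$.}

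{\it b) Let $U_n\to0$ in $\DD(H)$ and $G_n\to G_0$ in $L^1(\PP)$, where $G_0$ vanishes outside $\Omega_X$. Then}
$$\|(X+U_n)_*(G_n\PP)-X_*(G_0\PP)\|_{TV}\to0 .$$

{\it c) We have $\ \limsup_{\|U\|\to0}d_{TV}(X+U,X)=1-\PP(\Omega_X)$.}

\st{Proof of a) and b).} Taking images contracts the total variation. By truncation and linearity we may therefore assume $G_n=G_0$ and $0\le G_0\le1$. Fix $\varepsilon>0$ and apply Lemma 3. Choose first $s\in\,]0,1[$, and then $m$ (with $m=d$ if $I$ is finite), so that
$$s\,\EE|b|\le\varepsilon,\qquad\EE|DQ_m|\le s\varepsilon,\qquad\EE|Q_mb|\le\varepsilon .$$
Put $S=s\Pi_m+Q_m$ and $c=\sqrt{1-s^2}$. For any matrix $B$,
\begin{equation}\label{conj}
|S^{-1}BS|\le|B|+|BQ_m|/s\qquad\mbox{and}\qquad|S^{-1}BS|\le|B|/s .
\end{equation}

For $X+U$, with the same $G$ and the same fields, the quantities (\ref{def}) are $D'=D+W[U]$ and $b'=b-GU$. If $K\|U\|\le s\varepsilon$ and $\|U\|\le\varepsilon$, then
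$$\EE|S^{-1}D'S|\le5\varepsilon,\qquad\EE|Sb'|\le3\varepsilon .$$
Apply Proposition 1 to the first $k$ coordinates, for each $k\ge m$ in $I$. The norm of a signed measure on $\RR^I$ is the supremum of the norms of its finite dimensional marginals. Therefore
\begin{equation}\label{app}
\|(X+U)_*(G_0\PP)-\mu_U\|_{TV}\le\varepsilon+2\omega(52\varepsilon).
\end{equation}
Here $\mu_U$ is the product of the standard Gaussian measure in the coordinates $i>m$ and of the measure on $\RR^m$ with Lebesgue density
\begin{equation}\label{ker}
f_U(y)=\EE\big[G\,g\big(y-c^2\Pi_m(X+U)\big)\big],
\end{equation}
where $g$ is the centered normal density with covariance $(1-c^4)\Id$.

Since $\mu_0\ll\gamma$ and $\varepsilon$ is arbitrary, (\ref{app}) with $U=0$ proves a). Moreover $\|f_U-f_0\|_{L^1(dy)}\le\|\nabla g\|_{L^1(dy)}\,\EE|U|$. So the upper limit of the norm in b) is at most $2\varepsilon+4\omega(52\varepsilon)$, which proves b).

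\st{Proof of c).} Part b) with $G_n=G_0=1_{\Omega_X}$ gives the inequality $\le$. For the converse we push the degenerate part of the law onto hyperplanes.

Put $P=1-\PP(\Omega_X)$. Fix $\theta\in\,]0,\frac12[$ and a smooth 1-periodic function $\tau$ with $\tau(t)=-t$ on $[\theta,1-\theta]$. Let $\varepsilon>0$. Let $(v_k)$ be a sequence of finitely supported unit vectors, dense in the unit sphere of $H$. The events $\{\Gamma[v_k\cdot X]\le\varepsilon^2\}$ cover the complement of $\Omega_X$ a.s. So there are disjoint events $B_k\subset\{\Gamma[v_k\cdot X]\le\varepsilon^2\}$, $k\le q$, of total probability at least $P-\theta$.

Approximate $1_{B_k}$ in $L^2$ by elements of $\DD$, and compose with a smooth function with values in $[0,1]$ which equals $0$ near $0$ and $1$ near $1$. We obtain $\chi_k\in\DD$ such that
$$\PP(\chi_k=1_{B_k}\ \forall k\le q)\ge1-\theta,\qquad\Big\|\sum_k\chi_k\,\Gamma[v_k\cdot X]^{1/2}\Big\|_{L^2}\le2\varepsilon .$$
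For $n\ge1$ and $a\in[0,1]$ put
$$U=\frac1n\sum_{k\le q}\chi_k\,\tau(n\,v_k\cdot X+a)\,v_k,\qquad F_a=\bigcup_{k\le q}\{y:\ n\,v_k\cdot y+a\in\mathbb Z\}.$$
The chain rule gives $\|U\|\le2\varepsilon\sup|\tau'|+O(1/n)$, uniformly in $a$.

Consider a point of $B_k$ at which $\chi_j=1_{B_j}$ for all $j$. There $X+U\in F_a$ as soon as $n\,v_k\cdot X+a\in\mathbb Z+[\theta,1-\theta]$. Hence
$$\int_0^1\PP(X+U\in F_a)\,da\ge(1-2\theta)(P-2\theta).$$
On the other hand $\PP(X\in F_a)=0$ except for countably many $a$. For some $a$ we thus have $d_{TV}(X+U,X)\ge(1-2\theta)(P-2\theta)$. Let $n\to\infty$, then $\varepsilon\to0$, then $\theta\to0$.\fin

\st{Remark.} By (\ref{app}) and (\ref{ker}), even in infinite dimension the density is an $L^1(\gamma)$ limit of expectations of Gaussian kernels in finitely many coordinates. These are quantities that the law of large numbers computes.

\sect{5. RATES}

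Here $I=\{1,\dots,d\}$. Let $X_n\to X$ in $\DD^d$ with $\det\Gamma[X]>0$ a.s., and let $f$ be the Lebesgue density of $X$. Let $\hat f$ be the Gaussian kernel estimator with bandwidth $h$ built on $N$ independent drawings of $X_n$. Then
$$\EE\|\hat f-f\|_{L^1}\to0\qquad\mbox{as }n\to\infty,\ h\to0,\ Nh^d\to\infty,$$
with no relation between $n$ and $h$. Indeed, for drawings of $X$ this convergence holds for every density (cf [10]). By maximal coupling, replacing $X$ by $X_n$ costs at most $2d_{TV}(X_n,X)$, which tends to zero by Theorem 1.

The smoothing error and the approximation error can also be quantified.

\st{Proposition 2.} {\it Let $X\in\DD^d$ and let $W_1,\dots,W_d$ be fields.}

{\it a) For all $h>0$,}
$$d_{TV}(X,X+\sqrt2h\zeta)\le\omega\big(8\,\EE|W[X]-\Id|+4h\,\EE|\delta W|\big).$$

{\it b) Suppose $W[X]=\Id$ and $J=\|\delta W\|_{L^2}<\infty$. For $U\in\DD^d$ put $h=\|U\|_{L^2}$ and $\eta=\|W[U]\|_{L^2}$. Then}
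$$d_{TV}(X,X+U)\le2\omega(8\eta+4Jh)+Jh+\sqrt d\,\eta .$$

\st{Proof.} a) Apply Proposition 1 to $tX$, with the fields $W_j/t$, $G=1$ and $S=th\,\Id$, for small $t>0$. Then $D=W[X]-\Id$ and $Sb=h\,\delta W-t^2hX$. Moreover $\widehat{tX}/t\to X+\sqrt2h\zeta$ as $t\to0$. We conclude by lower semicontinuity.

b) We may assume $h>0$ and $\eta<\infty$. By a), adding $\sqrt2h\zeta$ to both variables costs at most $2\omega(8\eta+4Jh)$. For a Borel set $B$ put $\psi(y)=\PP(y+\sqrt2h\zeta\in B)-\frac12$. Then $|\psi|\le\frac12$ and $|\nabla\psi|\le1/h$.

Let $X_t=X+tU$. Apply (\ref{ibp}) to $W_j$ and $F=\psi(X_t)U_j$; this is justified by truncating the factor $U_j$ and using dominated convergence. Summing over $j$ gives
$$\frac d{dt}\EE\psi(X_t)=\EE\big[\psi(X_t)(U\cdot\delta W-\tr W[U])\big]-t\,\EE\big[\nabla\psi(X_t)\cdot W[U]U\big].$$
The right-hand side is at most $\frac12(Jh+\sqrt d\,\eta)+t\eta$ in modulus. We integrate over $[0,1]$.\fin

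For $d=1$, $X\in{\cal D}A$ and $1/\Gamma[X]\in\DD\cap L^\infty$, the field $W=\Gamma[\cdot,X]/\Gamma[X]$ satisfies $W[X]=1$, and $-\delta W$ is the weight of [6, prop. 4]. In b), such regularity is asked of the limit only. The approximation may be degenerate and have a single derivative. An error of order $e$ in $h$ and $\eta$ gives $O(e\log\frac1e)$ in total variation, and translations show that the order $e$ cannot be improved. We make no claim on the variance of $\hat f$, which still depends on $d$.

\sect{6. EXPLICIT FORMULAE ON THE WIENER SPACE}

We return to Example 1. Let $u\in\DD(H)$, let $\nabla u=(\partial_ju_i)$, and let $T$ be a Borel version of $x+u$. Put
$$e_T=\exp\big(-\delta u-\tfrac12|u|^2\big),\qquad\Lambda_T={\det}_2(\Id+\nabla u)\,e_T,\qquad M=\{\Lambda_T\ne0\},$$
where $\delta u$ is the Skorokhod integral and $\det_2$ the Carleman--Fredholm determinant. We use the following standard facts (cf [14], [18]).

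$\bullet$ The cylindrical maps, that is the ${\cal C}_b^\infty$ functions of the first $l$ coordinates with values in $\RR^l$, for arbitrary $l$, are dense in $\DD(H)$.

$\bullet$ We have $\|\delta u\|_{L^2}\le\|u\|$, and $\mathrm{var}(F)\le\EE|\nabla F|^2$ for $F\in\DD$.

$\bullet$ The function $K\mapsto\det_2(\Id+K)$ is continuous in Hilbert--Schmidt norm, and vanishes exactly when $\Id+K$ is not invertible.

Thus $e_T$ and $\Lambda_T$ depend continuously on $u$, in probability. Since $\Gamma[T]=(\Id+\nabla u)(\Id+\nabla u)^t$, the Fredholm alternative gives $M=\Omega_T$. For a smooth map in finitely many coordinates, with $\phi$ the standard normal density in these coordinates,
\begin{equation}\label{jac}
\Lambda_T=\det(\nabla T)\,\frac{\phi\circ T}{\phi},\qquad e_T=e^{\tr\nabla u}\,\frac{\phi\circ T}{\phi}.
\end{equation}

\st{Theorem 2.} {\it Let $u\in\DD(H)$.}

{\it a) There is a Borel set $M_0\subset M$, with $\gamma(M\setminus M_0)=0$, such that for every Borel function $G\ge0$}
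$$\int G\,|\Lambda_T|\,d\gamma=\int\sum_{x\in M_0,\ Tx=y}G(x)\ \gamma(dy).$$

{\it b) The measure $T_*(1_{M^c}\gamma)$ is singular with respect to $\gamma$.}

{\it Hence the law of $T$ has a density $f$ with respect to $\gamma$ if and only if $\Id+\nabla u$ is a.s. invertible, and in that case}
$$f(y)\,\EE[G\,|\,T=y]=\sum_{x\in M_0,\ Tx=y}\frac{G(x)}{|\Lambda_T(x)|}\qquad\gamma\mbox{-a.e.}$$

\st{Proof.} {\it Step 1: the formula holds with integer multiplicities.} Let $u_n\to u$ be cylindrical and $T_n=x+u_n$. For a Borel set $B\subset\{0<|\Lambda_T|\le R\}$ put $B_n=B\cap\{|\Lambda_{T_n}|\le R+1\}$. By (\ref{jac}), the finite dimensional area formula and Fubini's theorem, $(T_n)_*(1_{B_n}|\Lambda_{T_n}|\gamma)$ has the density $\#(B_n\cap T_n^{-1}y)$. Now $1_{B_n}|\Lambda_{T_n}|\to1_B|\Lambda_T|$ in $L^1$. By Theorem 1 b), the measure $T_*(1_B|\Lambda_T|\gamma)$ has an integer valued density too.

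For each integer $R\ge1$, disintegrate along $T$ the restriction of $|\Lambda_T|\gamma$ to $\{R-1<|\Lambda_T|\le R\}$, with $\gamma$ as base measure. For a.e. $y$ the finite measure obtained on $T^{-1}y$ is integer valued on a countable generating algebra, hence on all Borel sets. It is therefore a finite sum of Dirac masses. Summing over $R$ we get
\begin{equation}\label{dis}
\int G\,|\Lambda_T|\,d\gamma=\int\rho_y(G)\,\gamma(dy),
\end{equation}
where $\rho_y$ is a countable sum of Dirac masses on $M\cap T^{-1}y$, unique for a.e. $y$. Put $k_T(x)=\rho_{Tx}(\{x\})$. This is a positive integer a.e. on $M$. To prove a), with $M_0=\{k_T=1\}$, it remains to show that $\gamma(k_T\ge2)=0$.

\smallskip
{\it Step 2: $\gamma(k_T\ge2)\to0$ as $\|u\|\to0$.} Let $B=\{\frac12\le|\Lambda_T|\le2\}$. Then $\gamma(B)\to1$ and $1_B|\Lambda_T|\to1$ in $L^1$. By Theorem 1 b) at $X=x$, the function $N(y)=\rho_y(B)$ tends to $1$ in $L^1$. Hence
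$$\tfrac12\gamma(B\cap\{k_T\ge2\})\le\int_{N\ge2}N\,d\gamma\le2\|N-1\|_1\to0 .$$

{\it Step 3: affine invariance.} Let $\alpha,\beta$ be affine bijections of some $\RR^m$, extended by the identity in the other coordinates. Suppose that $\beta_*\gamma$ has a bounded density. Then $\alpha T\beta-x$ belongs to $\DD(H)$ and depends continuously on $u$. The identity
$$\Lambda_{\alpha T\beta}=(\Lambda_\alpha\circ T\beta)\,(\Lambda_T\circ\beta)\,\Lambda_\beta$$
holds for cylindrical $u$ by (\ref{jac}), hence for all $u$. Changing variables by $\beta$ and by $\alpha$ in (\ref{dis}), we see that the kernel associated with $\alpha T\beta$ is $(\beta^{-1})_*\rho_{\alpha^{-1}y}$. Therefore $k_{\alpha T\beta}=k_T\circ\beta$ a.e.

\smallskip
{\it Step 4: linearization.} Let $0<\varepsilon<1$. Write $u=u_0+w$, with $u_0$ cylindrical in $l$ coordinates and $\|w\|\le\varepsilon$. For $s\in\,]0,1[$ and $m\ge l$ put
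$$S=s\Pi_m+Q_m,\qquad\beta_z\xi=\sqrt{1-s^2}\,z+S\xi,\qquad K_z=\nabla u_0(z).$$
Here $z\in\RR^m$ and $\xi\in\RR^\NN$ are independent standard Gaussian variables, and $\EE$ refers to both. Thus $\beta_z\xi$ has law $\gamma$, and for fixed $z$ the measure $(\beta_z)_*\gamma$ has a bounded density.

Choose $s$ so that $\EE|\nabla u_0(\beta_z\xi)-K_z|^2\le\varepsilon^2$; this quantity does not depend on $m$. Then choose $m$ so that $\int|\nabla w\,Q_m|^2d\gamma\le s^2\varepsilon^2$. We have
$$\beta_z^{-1}T\beta_z\xi=\xi+S^{-1}u(\beta_z\xi)=h_z+(\Id+K_z)\xi+r_z(\xi),$$
where $h_z\in\RR^m$ is chosen so that $\Pi_mr_z$ is centered in $\xi$. Now
$$\nabla r_z=\nabla u_0\circ\beta_z-K_z+S^{-1}(\nabla w\circ\beta_z)S,\qquad Q_mr_z=Q_mw\circ\beta_z .$$
By (\ref{conj}), $\EE|\nabla r_z|^2\le9\varepsilon^2$. With the Poincar\'e inequality for $\Pi_mr_z$ we obtain
\begin{equation}\label{lin}
\EE\|r_z\|^2\le19\varepsilon^2,\qquad\EE|\nabla u(\beta_z\xi)-K_z|^2\le4\varepsilon^2 .
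\end{equation}

{\it Step 5: end of the proof of a).} Let $B=\{k_T\ge2,\ \|(\Id+\nabla u)^{-1}\|_{\op}\le R\}$. Say that $z$ is good if $\|(\Id+K_z)^{-1}\|_{\op}\le2R$ and $\|r_z\|\le\sqrt\varepsilon$.

If $\beta_z\xi\in B$ and $z$ is not good, then $\|r_z\|>\sqrt\varepsilon$ or $|\nabla u(\beta_z\xi)-K_z|>1/(2R)$. By (\ref{lin}) this has probability at most $19\varepsilon+16R^2\varepsilon^2$.

For good $z$ put $\alpha_zy=(\Id+K_z)^{-1}(\beta_z^{-1}y-h_z)$. Then $\alpha_zT\beta_z$ is the identity plus a shift of norm at most $2R\sqrt\varepsilon$. By Steps 2 and 3, $\gamma(\beta_z^{-1}B)$ tends to zero with $\varepsilon$, uniformly over good $z$. Since $\gamma(B)$ is the average over $z$ of $\gamma(\beta_z^{-1}B)$, we get $\gamma(B)=0$. As $R$ is arbitrary, a) is proved.

\smallskip
{\it Step 6: proof of b).} If b) fails, there are a Borel set $B\subset M^c$ with $\gamma(B)>0$ and a constant $C_0$ with $T_*(1_B\gamma)\le C_0\gamma$. Keep the notation of Step 4, and put now
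$$\alpha_zy=\beta_z^{-1}y-h_z,\qquad T_z=\alpha_zT\beta_z=\Id+K_z+r_z,\qquad j_z=(\Lambda_{\alpha_z}\circ T\beta_z)\,\Lambda_{\beta_z}.$$
For Borel $\psi\ge0$, two affine changes of variables give
\begin{equation}\label{sard}
\int_{\beta_z^{-1}B}\psi(T_z)\,j_z\,d\gamma=\int_B\big((\psi\circ\alpha_z)\Lambda_{\alpha_z}\big)\circ T\,d\gamma\le C_0\int\psi\,d\gamma .
\end{equation}

We have $j_z=e_{T_z}/(e_T\circ\beta_z)$. For cylindrical $u$ this follows from (\ref{jac}), because conjugation by $S$ preserves the trace. For fixed $\alpha_z,\beta_z$ the identity then extends to all $u$ by continuity. By (\ref{lin}), the mean square of the norm of the shift $K_z+r_z$ is bounded independently of $\varepsilon$. Hence $\EE|\log j_z|\le C_1$, with $C_1$ independent of $\varepsilon$.

Say now that $z$ is good if $\|r_z\|\le\sqrt\varepsilon$ and $|(\Id+K_z)^tv|\le\sqrt\varepsilon$ for some finitely supported unit vector $v$. If $\beta_z\xi\in B$, the operator $(\Id+\nabla u(\beta_z\xi))^t$ has a nonzero kernel. The least singular value of $\Id+K_z$, which is attained on a finitely supported vector, is then at most $|\nabla u(\beta_z\xi)-K_z|$. By (\ref{lin}), the probability that $\beta_z\xi\in B$ and $z$ is not good is at most $23\varepsilon$.

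For good $z$ we have $\|v\cdot T_z\|_{L^2(\gamma)}\le2\sqrt\varepsilon$. Use Chebyshev's inequality, and (\ref{sard}) with $\psi$ the indicator of $\{|v\cdot y|\le\varepsilon^{1/4}\}$. For every $R>0$ this gives
$$\gamma\big(\beta_z^{-1}B\cap\{j_z\ge e^{-R}\}\big)\le4\sqrt\varepsilon+C_0e^R\varepsilon^{1/4}.$$
Altogether $\gamma(B)\le C_1/R+23\varepsilon+4\sqrt\varepsilon+C_0e^R\varepsilon^{1/4}$. Letting $\varepsilon\to0$ and then $R\to\infty$, we get $\gamma(B)=0$, a contradiction.\fin

\st{Remark.} The operators $\nabla$ and $\delta$ are local. So Theorem 2 extends to the shifts that coincide with an element of $\DD(H)$ on each set of a countable partition.

On the classical Wiener space, let $u\in\DD(H)$ be adapted, with $\EE e_T=1$. Then $\nabla u$ is a Volterra operator, so $\Lambda_T=e_T$, and Girsanov's theorem gives $T_*(\Lambda_T\gamma)=\gamma$. By a), almost every path has exactly one preimage in $M_0$. Thus $T$ is almost surely invertible. In [19] this conclusion is obtained under an exponential moment condition on $\nabla u$.

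\st{Comment.} For finite $I$, Theorem 1 a) is the energy image density conjecture of Bouleau and Hirsch, who proved it for $d=1$ and on the Wiener space (cf [7]). It was settled by Eriksson-Bique and Murugan [11], using the work of De Philippis and Rindler [9], and that case is not new here. Part b) for finite $I$ is the stronger conjecture of Malicet and Poly [13]. They proved it for $d=1$ and for Euclidean Sobolev spaces; see also [1] for differentiable measures. For infinite $I$, the nearest results to a) concern invariant measures of perturbed Ornstein--Uhlenbeck operators ([17], [4]). They need no symmetry, but correspond to $\Gamma[X]=\Id$. To our knowledge, b) in an arbitrary structure, its converse c), and the infinite dimensional criterion are new.

Section 2 is a tool, and its ideas have a history. Combining a weak type estimate with the positivity of a measure goes back to Allard's strong constancy lemma [2], and is central in [9]; see [8] for recent quantitative results in $\RR^d$. For finite $I$, Allard's lemma could replace Lemma 2, with constants depending on $d$. Relation (\ref{ste}) is an approximate form of Stein's identity. The idea of obtaining a dimension free weak type bound from an obstacle problem, instead of a Calder\'on--Zygmund decomposition, comes from work on the Euclidean Riesz transform [15], which we quote from memory.

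The formula of Theorem 2 is due to Cameron and Martin, Ramer [16] and Kusuoka [12] under pathwise regularity hypotheses on the shift. Versions with multiplicities, and a Sard lemma, are in the book of \"Ust\"unel and Zakai [18]. These results assume continuous differentiability along $H$, or a contraction or monotonicity condition. Here only $u\in\DD(H)$ is assumed. The Lusin type approximations of [3] might give another route to section 6, but they are not available in an arbitrary error structure.

\bigskip
\begin{center}{\small REFERENCES}\end{center}
{\small\parindent=0pt

[1] {\sc Alexandrova D., Bogachev V., Pilipenko A.} ``On the convergence in variation for the images of measures under differentiable mappings'', {\it C. R. Acad. Sci. Paris} 328 (1999).

[2] {\sc Allard W. K.} ``An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled'', {\it Proc. Sympos. Pure Math.} 44 (1986).

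[3] {\sc Ambrosio L., Bru\`e E., Trevisan D.} ``Lusin type approximation of Sobolev by Lipschitz functions, in Gaussian and RCD$(K,\infty)$ spaces'', {\it Adv. Math.} 339 (2018).

[4] {\sc Bogachev V., Shaposhnikov A., Shaposhnikov S.} ``Log-Sobolev-type inequalities for solutions to stationary Fokker--Planck--Kolmogorov equations'', {\it Calc. Var.} 58 (2019).

[5] {\sc Bouleau N.} {\it Error Calculus for Finance and Physics}, De Gruyter, 2003.

[6] {\sc Bouleau N.} ``Dirichlet forms in simulation'', arXiv:math/0610486.

[7] {\sc Bouleau N., Hirsch F.} {\it Dirichlet Forms and Analysis on Wiener Space}, De Gruyter, 1991.

[8] {\sc De Philippis G., Gennaioli L., Pigati A., Rindler F.} ``Scale-invariant bounds on thin sets for measures satisfying a first-order PDE and the anisotropic Michael--Simon inequality'', arXiv:2609.34573.

[9] {\sc De Philippis G., Rindler F.} ``On the structure of ${\cal A}$-free measures and applications'', {\it Ann. of Math.} 184 (2016).

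[10] {\sc Devroye L., Gy\"orfi L.} {\it Nonparametric Density Estimation: the $L_1$ View}, Wiley, 1985.

[11] {\sc Eriksson-Bique S., Murugan M.} ``On the energy image density conjecture of Bouleau and Hirsch'', preprint (2025); see also ``Martingale and analytic dimensions'', arXiv:2609.38583.

[12] {\sc Kusuoka S.} ``The nonlinear transformation of Gaussian measure on Banach space and its absolute continuity I'', {\it J. Fac. Sci. Univ. Tokyo} 29 (1982).

[13] {\sc Malicet D., Poly G.} ``Properties of convergence in Dirichlet structures'', {\it J. Funct. Anal.} 264 (2013).

[14] {\sc Nualart D.} {\it The Malliavin Calculus and Related Topics}, Springer, 2006.

[15] {\sc Ouyang Y., Spector D., Stockdale C.} ``A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform'', preprint (2026).

[16] {\sc Ramer R.} ``On nonlinear transformations of Gaussian measures'', {\it J. Funct. Anal.} 15 (1974).

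[17] {\sc Shigekawa I.} ``Existence of invariant measures of diffusions on an abstract Wiener space'', {\it Osaka J. Math.} 24 (1987).

[18] {\sc \"Ust\"unel A. S., Zakai M.} {\it Transformation of Measure on Wiener Space}, Springer, 2000.

[19] {\sc \"Ust\"unel A. S., Zakai M.} ``Sufficient conditions for the invertibility of adapted perturbations of identity on the Wiener space'', {\it Probab. Theory Related Fields} 139 (2007).
\par}

\end{document}
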